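\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\DP}{\mathcal{D}_{\mathbf{P}}}

\title[Realizations of rational Schur--Agler functions]
{Finite-dimensional realizations of rational Schur--Agler functions:
obstructions, existence, and determinantal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47A13, 47A48, 15A15, 32M15, 93B28}
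\keywords{Schur--Agler class; contractive realization; classical Cartan domains;
sum of squares; stable polynomial; determinantal representation.}

\begin{document}

\begin{abstract}
Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman asked whether every
rational Schur--Agler function on a domain $\DP=\{z\colon\|\bP(z)\|<1\}$ has a
finite-dimensional contractive realization. We show that, among products of
Cartan domains of types I--III, this is true only for the disk and the bidisk.
On all the others, including the tridisk and the two-dimensional ball, it fails
for a scalar polynomial of Agler norm one. On $\DD^d$, $d\ge4$, and on $\BB^d$,
$d\ge2$, it fails even for rational functions of Agler norm less than one. In the
positive direction, for an arbitrary matrix polynomial $\bP$, with no Archimedean
or approximation condition, we characterize the rational functions that have a
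strictly contractive finite-dimensional realization and the polynomials that have
a strictly contractive determinantal representation. For linear $\bP$, every
strongly stable polynomial has such a representation, with no extra factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

In one variable, a rational matrix function of norm at most one on the unit disk
$\DD$ is always of the form $D+zC(I-zA)^{-1}B$ with a contractive matrix
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ \cite{Arov}. On the
polydisk, Agler \cite{Ag} described the functions that have an analogous formula
with Hilbert-space operators in place of matrices. This paper is about when the
operators can be taken to be matrices.

We work with polynomially defined domains. Let $\bP=\bigoplus_{i=1}^k\bP_i$, where
the $\bP_i$ are $\ell_i\times m_i$ matrix polynomials in $z=(z_1,\dots,z_d)$, and
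assume that $\DP=\{z\in\CC^d\colon\|\bP(z)\|<1\}$ is nonempty. Write
$\mathcal T_{\bP}$ for the set of commuting $d$-tuples $T$ of bounded Hilbert-space
operators with $\|\bP(T)\|<1$. Such a tuple has its Taylor spectrum in $\DP$
\cite[Lemma 1]{AT}, so Taylor's calculus \cite{T} defines the Agler norm
$$\|F\|_{\mathcal A,\bP}=\sup_{T\in\mathcal T_{\bP}}\|F(T)\|$$
of a matrix function $F$ analytic on $\DP$. The Schur--Agler class is the closed
unit ball of this norm. By \cite{AT,BB}, it consists of the functions
\begin{equation}\label{eq:inf}
F(z)=D+C(\bP(z)\otimes I_{\mathcal X})\big(I-A(\bP(z)\otimes I_{\mathcal X})\big)^{-1}B,
\end{equation}
where $\mathcal X$ is a Hilbert space and
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is unitary. The basic
examples of $\bP$ are:
\begin{enumerate}
\item[(I)] the generic $\ell\times m$ matrix; a single row or column gives the
Euclidean ball $\BB^d$, and the $1\times1$ matrix gives the disk;
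\item[(II)] the generic symmetric $m\times m$ matrix, $m\ge2$;
\item[(III)] the generic skew-symmetric $m\times m$ matrix, $m\ge4$.
\end{enumerate}
Smaller values of $m$ in (II) and (III) give the disk and $\BB^3$, which we always
present as in (I). We call $\DP$ a \emph{product of Cartan domains} if the $\bP_i$
are of these types and depend on disjoint sets of variables.

Let us call $F$ \emph{realizable} if, for some $n\in\mathbb Z_+^k$ and some
contractive matrix $S=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$,
\begin{equation}\label{eq:fin}
F(z)=D+C\bP(z)_n(I-A\bP(z)_n)^{-1}B,\qquad
\bP(z)_n=\bigoplus_{i=1}^k(\bP_i(z)\otimes I_{n_i}),
\end{equation}
and \emph{strictly realizable} if one can take $\|S\|<1$. A realizable function is
rational and Schur--Agler. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and
Woerdeman \cite{GKVW} asked whether the converse holds. Their main result
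\cite[Theorem 3.4]{GKVW} is that a rational $F$ is realizable if it is regular on
$\overline{\DP}$ and $\|F\|_{\mathcal A,\bP}<1$, provided $\bP$ satisfies an
Archimedean condition and an approximation condition. Both conditions hold for
products of Cartan domains.

The converse is also known for inner functions on the polydisk \cite{K11,BK}. On
the bidisk, Knese \cite[Theorem 1.3]{K21} proved that every rational matrix
function which is regular and contractive on $\DD^2$ is realizable. His proof
uses Dritschel's two-variable Fej\'er--Riesz theorem, whose proof was completed
in \cite{DKMV}. For intersections of disks in the Riemann sphere, a version of
\cite[Theorem 3.4]{GKVW} was obtained in \cite{BPWW}.

We answer the question for all products of Cartan domains: the converse holds for
$\DD$ and $\DD^2$ only, and on each of the other domains some scalar polynomial of
Agler norm one is not realizable (Theorem \ref{thm:main}). Thus the strict norm
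inequality in \cite[Theorem 3.4]{GKVW} cannot be relaxed. Regularity on the
closure cannot be dropped either, on $\BB^d$ for $d\ge2$ or on $\DD^d$ for
$d\ge4$ (Theorems \ref{thm:ballsing} and \ref{thm:four}). On the other hand, for
every $\bP$, a rational function is strictly realizable exactly when it has Agler
norm less than one on a slightly larger domain (Theorem \ref{thm:strict}).

The tridisk example comes from a nonnegative form that is not a sum of squares.
Such forms are a familiar obstacle to polynomial factorization on the torus; see,
e.g., \cite[Section 4.1]{Low}. Two more things are needed here: the form has to
occur for a function in the Schur--Agler class, and the obstacle has to survive
denominators that vanish on the torus.

It was also asked in \cite{GKVW} whether a strongly stable polynomial, that is,
one with no zeros on $\overline{\DP}$, is a constant times
$\det(I-K\bP(z)_n)$ with $\|K\|\le1$. Representations of a polynomial multiple are
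given in \cite{GKVW}, and for tube domains in \cite{VW}. The extra factor is
removed for products of type I domains in \cite{GKVW2}. By a different argument
we remove it for every injective linear $\bP$, and we give a necessary and
sufficient condition for a representation with $\|K\|<1$ when $\bP$ is arbitrary
(Theorem \ref{thm:det}).

Section \ref{sec:Pos} contains the operator inequalities behind the examples.
Functions of norm one are treated in Section \ref{sec:One}, functions of smaller
norm in Section \ref{sec:Less}, and determinantal representations in Section
\ref{sec:Det}.

\section{Positive Hereditary Polynomials}\label{sec:Pos}

For a polynomial $R(w,z)=\sum R_{\lambda\mu}w^\lambda z^\mu$ and a commuting tuple
$T$, we use the hereditary evaluation
$R(T^*,T)=\sum R_{\lambda\mu}T^{*\lambda}T^\mu$. Fix
$$\alpha_1=(2,1,0),\quad\alpha_2=(0,2,1),\quad\alpha_3=(1,0,2),\quad
\gamma=(1,1,1),\quad c=\tfrac1{2000},$$
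and consider the following variant of a form of Choi and Lam \cite{CL}:
$$M(x)=\sum_{j=1}^3x^{2\alpha_j}-c\,x^{2\gamma}
=x_1^4x_2^2+x_2^4x_3^2+x_3^4x_1^2-c\,x_1^2x_2^2x_3^2.$$

\begin{lem}\label{lem:sos}
$M$ is not a sum of squares of real polynomials.
\end{lem}

\begin{proof}
This is the usual Newton polytope argument. The exponents of the polynomials
being squared would lie in the convex hull of the $\alpha_j$, whose lattice points
are $\alpha_1,\alpha_2,\alpha_3,\gamma$. No two distinct ones add up to $2\gamma$,
so the coefficient of $x^{2\gamma}$ would be nonnegative.
\end{proof}

Nevertheless, the inequality $M\ge0$ has an operator version. We obtain it by the
classical device of interpolating with bounded imaginary powers.

\begin{lem}\label{lem:interp}
Let $T_1,T_2,T_3$ be commuting strict contractions and $U_j=I-T_j$. For every
vector $v$,
$$\|U^\gamma v\|^2\le1000\sum_{j=1}^3\|U^{\alpha_j}v\|^2.$$
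\end{lem}

\begin{proof}
Define $U^\zeta=U_1^{\zeta_1}U_2^{\zeta_2}U_3^{\zeta_3}$, $\zeta\in\CC^3$, using
principal branches. By von Neumann's inequality,
$\|U_j^{is}\|\le e^{\pi|s|/2}$ for real $s$. For $a\in\RR^3$ put
$$\Phi(a)=\sup_{\re\zeta=a}\big\|e^{\zeta_1^2+\zeta_2^2+\zeta_3^2}U^\zeta v\big\|.$$
Since $\pi|s|/2-s^2\le\pi^2/16$, we have
$$e^{|a|^2}\|U^av\|\le\Phi(a)\le e^{|a|^2+3\pi^2/16}\|U^av\|.$$
By the three lines theorem, $\log\Phi$ is convex. Now
$\gamma=(\alpha_1+\alpha_2+\alpha_3)/3$, $|\gamma|^2=3$, and $|\alpha_j|^2=5$, so
$$\|U^\gamma v\|^2\le e^{4+3\pi^2/8}\prod_j\|U^{\alpha_j}v\|^{2/3}
\le\tfrac13e^{4+3\pi^2/8}\sum_j\|U^{\alpha_j}v\|^2.$$
Finally, $e^{4+3\pi^2/8}<e^8<3000$.
\end{proof}

\begin{thm}\label{thm:f}
There is a polynomial $f$ in the Schur--Agler class of $\DD^3$ such that
\begin{equation}\label{eq:contact}
1-|f(e^{ix_1},e^{ix_2},e^{ix_3})|^2=2\epsilon M(x)+O(|x|^8),\qquad x\in\RR^3,\ x\to0,
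\end{equation}
for some $\epsilon>0$.
\end{thm}

\begin{proof}
By the Fej\'er--Riesz theorem there is a polynomial $\phi$ with
$|\phi(\lambda)|^2+2^{-8}|1-\lambda|^8=1$ on the unit circle $\TT$. Put
$u_j=1-z_j$ and $t_j=-u_j^2/z_j$, so that $t_j=|u_j|^2$ on $\TT^3$. Define
$$r=\sum_{j=1}^3t^{\alpha_j}-c\,t^\gamma,\qquad
b=\prod_{j=1}^3z_j^4\phi(z_j),\qquad g=br,\qquad f=b-\epsilon g.$$
Then $\tilde r=(z_1z_2z_3)^2r$, $g$, and $f$ are polynomials. At $z_j=e^{ix_j}$ the
function $r$ is real, $r=M(x)+O(|x|^8)$, and $|b|^2=1+O(|x|^8)$. This gives
\eqref{eq:contact} for every $\epsilon$.

Let $T$ be a triple of commuting strict contractions, let $v$ be a vector, and set
$$y=b(T)v,\qquad N=\|v\|^2-\|y\|^2\ge0,\qquad Q=\sum_j\|U^{\alpha_j}y\|^2.$$
All implied constants below are independent of $T$, $v$, and $\epsilon$.

\smallskip
{\bf Claim.} If $R(\bar z,z)=0$ on $\TT^3$, then
$\langle R(T^*,T)v,v\rangle=O(N)$.

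Such an $R$ satisfies $R(1/z,z)=0$, so it lies in the ideal generated by the
$1-w_jz_j$. With $D_j=(I-T_j^*T_j)^{1/2}$, the quantity to be estimated is thus a
fixed linear combination of terms $\langle D_jT^\mu v,D_jT^\lambda v\rangle$. It
suffices to show that $\|D_jT^\mu v\|^2=O(N)$ for each $\mu$.

If $\mu\in\{0,1,2,3\}^3$, then $b(T)$ is a contraction times $T_jT^\mu$, and so
$$\|D_jT^\mu v\|^2=\|T^\mu v\|^2-\|T_jT^\mu v\|^2\le N.$$
Von Neumann's inequality for the column with entries $\phi(\lambda)$ and
$(1-\lambda)^4/16$ gives
$$2^{-8}\|U_l^4v\|^2\le\|v\|^2-\|\phi(T_l)v\|^2\le N,\qquad l=1,2,3.$$
Every monomial is a linear combination of the $z^\mu$, $\mu\in\{0,1,2,3\}^3$, plus
an element of the ideal $(u_1^4,u_2^4,u_3^4)$. The claim follows.
\smallskip

On $\TT^3$ we have $\re(g\bar b)=\sum_j|u^{\alpha_j}b|^2-c|u^\gamma b|^2$ and
$|g|^2=|\tilde rb|^2$. Moreover, $\tilde r$ lies in the ideal generated by
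$u^\gamma$ and the $u^{\alpha_j}$. The claim and Lemma \ref{lem:interp} give
\begin{align*}
\re\langle g(T)v,y\rangle&=Q-c\|U^\gamma y\|^2+O(N)\ge\tfrac12Q-C_1N,\\
\|g(T)v\|^2&=\|\tilde r(T)y\|^2+O(N)\le C_1(Q+N),
\end{align*}
with an absolute constant $C_1$. Therefore
$$\|v\|^2-\|f(T)v\|^2\ge(1-2C_1\epsilon-C_1\epsilon^2)N+(\epsilon-C_1\epsilon^2)Q,$$
which is nonnegative for small $\epsilon>0$.
\end{proof}

To carry $f$ over to other domains we need one more inequality. For matrices it
is a case of the strong stability theorem of Sun and Shu for Runge--Kutta methods
\cite{SS}. We include a proof by their energy method.

\begin{lem}\label{lem:RK}
Let $\sigma(z)=\sum_{j=0}^7(-z)^j/j!$. There is $\delta>0$ such that
$\|\sigma(H)\|\le1$ for every operator $H$ with $H+H^*\ge0$ and $\|H\|\le\delta$.
\end{lem}

\begin{proof}
Let $K(w,z)=\int_0^1\sigma(tw)\sigma(tz)\,dt$. Its coefficient matrix is positive
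definite, being the Gram matrix of the functions $(-t)^j/j!$, $0\le j\le7$. Up to
terms of degree at least $9$,
$$1-\sigma(w)\sigma(z)-(w+z)K(w,z)=\frac{w^8+z^8}{8!}=\frac{2w^4z^4+(w^4-z^4)^2}{8!}.$$
Modulo $w+z$, a form of degree $j\ge9$ is a multiple of $w^4z^{j-4}$. Hence
$$1-\sigma(w)\sigma(z)=(w+z)K(w,z)+\tfrac2{8!}w^4z^4+(w+z)L(w,z)+w^4z^5l(z),$$
where $L$ and $l$ are polynomials and all monomials of $L$ have degree at least $7$.

Evaluate this identity at $(H^*,H)$ and take the quadratic form at a vector $v$.
Put $d_j=\|(H+H^*)^{1/2}H^jv\|$ and $Q=d_0^2+\dots+d_3^2+\|H^4v\|^2$. The first two
terms contribute at least $c_0Q$, with an absolute constant $c_0>0$. For
$\delta\le1/2$ we have $d_j^2\le Q$ for all $j$, and $d_j^2\le2\delta Q$ for
$j\ge4$. Each monomial of $L$ has degree at least $4$ in $w$ or in $z$, so the
last two terms contribute $O(\sqrt\delta\,Q)$. The total is nonnegative for small
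$\delta$.
\end{proof}

\section{Realizations of Functions of Norm One}\label{sec:One}

Suppose that a scalar function $F$ has a realization \eqref{eq:fin}. Put
$$\Delta(z)=\det(I-A\bP(z)_n),\quad H(z)=(I-A\bP(z)_n)^{-1}B,\quad
G(z)=(I-S^*S)^{1/2}\begin{bmatrix}\bP(z)_nH(z)\\1\end{bmatrix}.$$
Then $\Delta$ has no zeros in $\DP$, and $\Delta F$, $\Delta G$, $\Delta H$ are
polynomials. Since
$S\left[\begin{smallmatrix}\bP_nH\\1\end{smallmatrix}\right]
=\left[\begin{smallmatrix}H\\F\end{smallmatrix}\right]$, we have, off the zeros of
$\Delta$,
\begin{equation}\label{eq:dec}
1-\overline{F(w)}F(z)=G(w)^*G(z)+H(w)^*\big(I-\bP(w)_n^*\bP(z)_n\big)H(z).
\end{equation}
Note also the following restriction property. If on a coordinate subspace $\bP$
equals a submatrix $\bP'$ bordered by zeros, then the restriction of $F$ to that
subspace is realizable with respect to $\bP'$. Indeed, it suffices to delete rows
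and columns of $S$.

The next lemma rests on the well-known fact that the lowest-order part of a stable
function at a boundary point is a hyperbolic form.

\begin{lem}\label{lem:obstr}
Let $\Gamma\subset\RR^3$ be a nonempty open convex cone, and let
$x\mapsto z(x)$ be an entire map from $\CC^3$ to $\CC^d$. Assume that
$z(x)\in\DP$ for $\im x\in\Gamma$, and that $\bP(z(x))^*\bP(z(x))$ is constant for
real $x$. If $F$ is a realizable scalar polynomial and
$$1-|F(z(x))|^2=M_1(x)+O(|x|^7),\qquad x\in\RR^3,\ x\to0,$$
with a nonzero sextic form $M_1$, then $M_1$ is a sum of squares of real
polynomials.
\end{lem}

\begin{proof}
Let $\delta(x)=\Delta(z(x))$. For real $x$ the matrix
$I-\bP(z(x))_n^*\bP(z(x))_n$ is constant and, by continuity, positive
semidefinite. So \eqref{eq:dec} provides finitely many entire functions $q_j$ with
$$|\delta(x)|^2\big(1-|F(z(x))|^2\big)=\sum_j|q_j(x)|^2,\qquad x\in\RR^3.$$
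Let $\delta_0$, of degree $\nu$, be the lowest nonzero homogeneous part of
$\delta$. Comparing lowest-order terms, we find forms $\tilde q_j$ of degree
$\nu+3$ such that
\begin{equation}\label{eq:lowest}
|\delta_0|^2M_1=\sum_j|\tilde q_j|^2\quad\text{on }\RR^3.
\end{equation}
Since $\delta_0(x)=\lim_{t\downarrow0}t^{-\nu}\delta(tx)$, Hurwitz's theorem shows
that $\delta_0$ has no zeros in $\RR^3+i\Gamma$. By homogeneity it has none in
$\RR^3-i\Gamma$ either.

After a real linear change of variables we may assume that $(0,0,1)\in\Gamma$.
Then the coefficient of $x_3^\nu$ in $\delta_0$ is nonzero, and for real $x_1,x_2$
all roots of $\delta_0(x_1,x_2,\cdot)$ are real. By \eqref{eq:lowest},
$\tilde q_j/\delta_0$ is bounded for real $x_3$ near each of these roots. Hence
$\delta_0(x_1,x_2,\cdot)$ divides $\tilde q_j(x_1,x_2,\cdot)$. The remainder of
$\tilde q_j$ upon division by $\delta_0$ in $\CC[x_1,x_2][x_3]$ thus vanishes for
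all real $x_1,x_2$, and so is zero. Consequently the $\tilde q_j/\delta_0$ are
polynomials, and $M_1$ is the sum of the squares of their real and imaginary parts.
\end{proof}

We turn to the ball $\BB^2$. Transposition shows that the row and the column
presentations give the same scalar Agler norm and the same realizable scalar
functions. We use the column, for which
$I-\bP(w)^*\bP(z)=1-\langle z,w\rangle$ and $A=[A_1\ A_2]$. The following lemma is
due to Knese, Pascoe, and Sola \cite{KPS}.

\begin{lem}\label{lem:KPS}
If $\|[A_1\ A_2]\|\le1$, then $\det(I-z_1A_1-z_2A_2)$ is a product of factors
$1-\langle z,\zeta\rangle$, $|\zeta|=1$, and a polynomial with no zeros on
$\overline{\BB^2}$. In particular, it has finitely many zeros on the sphere.
\end{lem}

\begin{proof}
Suppose the determinant vanishes at $\zeta$, $|\zeta|=1$. Take a unit vector $v$
with $v=\sum\bar\zeta_jA_j^*v$. Then $\sum\|A_j^*v-\zeta_jv\|^2\le1-2+1=0$. So
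$v^\perp$ is invariant under $A_1$ and $A_2$, and the determinant equals
$1-\langle z,\zeta\rangle$ times the corresponding determinant on $v^\perp$. Now
use induction on the size.
\end{proof}

Let $H^2_2$ be the Drury--Arveson space, with reproducing kernel
$(1-\langle z,w\rangle)^{-1}$. Its monomials are orthogonal, and
$\|z_1^az_2^b\|^2=a!\,b!/(a+b)!$. Let $\mathsf M_q$ denote multiplication by $q$.
For a polynomial $q$, the norm of $\mathsf M_q$ is the Agler norm of $q$, and its
essential norm is $\max_{|z|=1}|q(z)|$ \cite{Dr,Arv}. Functions analytic near
$\overline{\BB^2}$ are multipliers.

\begin{lem}\label{lem:ball}
Let $\mu$ be the Agler norm of $1+5z_1z_2$ on $\BB^2$. Then
$F=(1+5z_1z_2)/\mu$ is not realizable.
\end{lem}

\begin{proof}
We have
$$\mu\ge\|1+5z_1z_2\|_{H^2_2}=\sqrt{27/2}>7/2=\max_{|z|=1}|1+5z_1z_2|.$$
So $|F|<1$ on the sphere, and $\mathsf M_F$ has norm one and essential norm less
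than one. Therefore $\mathcal E=\ker(I-\mathsf M_F\mathsf M_F^*)\ne\{0\}$. The
operator $\mathsf M_F\mathsf M_F^*$ raises the degree of every nonzero polynomial
by two, so $\mathcal E$ contains no nonzero polynomial.

Consider the ideal
$\mathcal I=\{q\in\CC[z]\colon\mathsf M_q^*\mathcal E=0\}$ and its zero set $Y$.
The substitutions $z\mapsto(\lambda z_1,\lambda^{-1}z_2)$, $\lambda\in\TT$, act
unitarily on $H^2_2$ and fix $F$. They therefore preserve $\mathcal E$,
$\mathcal I$, and $Y$. Being algebraic, $Y$ is invariant under these substitutions
for all $\lambda\ne0$.

Suppose that $F$ is realizable, and let $g_j$ be the entries of $G$. By
\eqref{eq:dec}, the kernel
$$\frac{1-F(z)\overline{F(w)}-\sum_jg_j(z)\overline{g_j(w)}}{1-\langle z,w\rangle}$$
is positive semidefinite. Thus the $g_j$ are multipliers, and
$\sum\mathsf M_{g_j}\mathsf M_{g_j}^*\le I-\mathsf M_F\mathsf M_F^*$. It follows
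that $\Delta g_j\in\mathcal I$. At points of the sphere where $\Delta\ne0$ we have
$\sum|g_j|^2=1-|F|^2>0$. By Lemma \ref{lem:KPS}, $Y$ meets the sphere in a finite
set.

The orbit of a nonzero point is connected and unbounded. If it meets
$\overline{\BB^2}$, then it meets the sphere, and does so in an infinite set.
Hence $Y\setminus\{0\}$ is a union of hyperbolas $z_1z_2=c_j$ that miss
$\overline{\BB^2}$. There are finitely many, since $Y\ne\CC^2$. Put
$s=\prod_j(z_1z_2-c_j)$. By the Nullstellensatz, $(z_1s)^\nu$ and $(z_2s)^\nu$ lie
in $\mathcal I$ for some $\nu$. As $1/s$ is a multiplier, $z_1^\nu$ and $z_2^\nu$
lie in $\mathcal I$. Then $\mathcal E$ consists of polynomials, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $\DP$ be a product of Cartan domains. The following are equivalent:
\begin{itemize}
\item[(i)] Every rational matrix function in the Schur--Agler class is realizable.
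\item[(ii)] Every scalar polynomial of Agler norm one is realizable.
\item[(iii)] $\DP$ is the disk or the bidisk.
\end{itemize}
\end{thm}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is the content of the results
\cite{Arov,K21,DKMV} quoted in Section \ref{sec:Intro}, and (i)$\Rightarrow$(ii) is
clear. Assume that (iii) fails. We disprove (ii) in three cases, which together
cover all possibilities.

\smallskip
{\bf Case 1.} $\DP=\DD^d$, $d\ge3$. The polynomial $f(z_1,z_2,z_3)$ of Theorem
\ref{thm:f} has Agler norm one, because $|f(1,1,1)|=1$. Apply Lemma
\ref{lem:obstr} with $z(x)=(e^{ix_1},e^{ix_2},e^{ix_3},0,\dots,0)$ and
$\Gamma=(0,\infty)^3$. By Lemma \ref{lem:sos}, $f$ is not realizable.

\smallskip
{\bf Case 2.} Some $\bP_i$ is of type I and is not $1\times1$. Choose two
variables $z_1,z_2$ in one row or one column of $\bP_i$. The polynomial of Lemma
\ref{lem:ball} has Agler norm one on $\DP$, and it is not realizable by the
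restriction property.

\smallskip
{\bf Case 3.} Some $\bP_i$ is of type II or III. Let $W(z)$ be its submatrix in
rows $1,2$ and in columns $1,2$ (type II) or $3,4$ (type III). The polynomial
$$\psi(\lambda)=70-112\lambda+56\lambda^2-16\lambda^3+2\lambda^4$$
satisfies $\re\psi=|1-\lambda|^8$ on $\TT$, $\psi(1)=0$, and $\psi'(1)=-40$. With
$\xi_1=(1,0)^\top$, $\xi_2=(0,1)^\top$, $\xi_3=(1,1)^\top$, and $\eta>0$, put
$$h_j(z)=\eta\,\xi_j^\top\psi(W(z))\xi_j,\qquad
F=f\big(\sigma(h_1),\sigma(h_2),\sigma(h_3)\big).$$
If $T\in\mathcal T_{\bP}$, then $W(T)$ is a contraction. By its unitary dilation,
$\psi(W(T))$ has nonnegative real part and norm at most $256$. So for small $\eta$,
Lemma \ref{lem:RK} shows that the $\sigma(h_j(T))$ are commuting contractions.
Hence $\|F\|_{\mathcal A,\bP}\le1$.

For $x\in\CC^3$ let $X$ be the symmetric $2\times2$ matrix with
$\xi_j^\top X\xi_j=x_j$, $j=1,2,3$. Define $z(x)$ by
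$$\bP_i(z(x))=e^{iX}\oplus0\quad\text{(type II)},\qquad
\bP_i(z(x))=\begin{bmatrix}0&e^{iX}\\-e^{iX}&0\end{bmatrix}\oplus0\quad\text{(type III)},$$
the other summands being zero. The hypotheses of Lemma \ref{lem:obstr} on $z(x)$
hold with $\Gamma=\{x\in\RR^3\colon X>0\}$. For real $x$, the spectral theorem gives
$h_j(z(x))=-i\theta_j+O(|x|^8)$, where $\theta_j=40\eta x_j+O(|x|^2)$ is real. Thus
$\sigma(h_j(z(x)))=e^{i\theta_j}+O(|x|^8)$, and \eqref{eq:contact} yields
$$1-|F(z(x))|^2=2\epsilon(40\eta)^6M(x)+O(|x|^7).$$
So $F$ has Agler norm one, and it is not realizable by Lemmas \ref{lem:sos} and
\ref{lem:obstr}.
\end{proof}

\section{Realizations of Functions of Norm Less Than One}\label{sec:Less}

Let $\bP$ now be arbitrary. Let $\bZ=\bigoplus_{i=1}^kZ_i$, where $Z_i$ is a generic
$\ell_i\times m_i$ matrix, and let $\cB=\mathcal D_{\bZ}\subset\CC^N$,
$N=\sum\ell_im_i$. We regard $\bP$ as a map from $\CC^d$ to $\CC^N$. Let $V$ be the
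Zariski closure of its image, and let $v_1,\dots,v_s$ generate the ideal of $V$.
The plan is to lift $F$ along $\bP$ to a rational function on $\cB$. A lifting of
this kind, to the polydisk, is used in \cite{BPWW} for planar domains.

We use the following standard consequences of Cartan's Theorem B \cite{GR} and of
the comparison of algebraic and analytic local rings \cite{Se}. Let
$\Omega\subset\CC^N$ be open and convex.
\begin{itemize}
\item[(a)] Finitely many analytic functions with no common zero in $\Omega$
generate the unit ideal of $\mathcal O(\Omega)$.
\item[(b)] Every analytic function on $V\cap\Omega$ extends to $\Omega$. The
functions in $\mathcal O(\Omega)$ that vanish on $V\cap\Omega$ form the ideal
generated by $v_1,\dots,v_s$.
\item[(c)] The analytic local ring of $V$ at a point is faithfully flat over the
algebraic one. In particular, a rational function on $V$ that agrees with an
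analytic function near a point is regular at that point.
\end{itemize}

\begin{lem}\label{lem:cont}
Let $\bP$ be linear and injective, and let $r>1$. For analytic matrix functions $G$
of a fixed size on $r\DP$, with homogeneous parts $G_m$,
$$\|G\|_{\mathcal A,\bP}\le\sum_{m\ge0}\|G_m\|_{\mathcal A,\bP}
\le\mathrm{const}\cdot\sup_{r\DP}\|G\|.$$
\end{lem}

\begin{proof}
Let $1<r'<r$. We have
$\|G\|_{\mathcal A,\bP}\le\mathrm{const}\cdot\sup_{r'\DP}\|G\|$ for polynomials $G$.
Otherwise there are $G^{(\nu)}\to0$ uniformly on $r'\DP$ and
$T^{(\nu)}\in\mathcal T_{\bP}$ with $\|G^{(\nu)}(T^{(\nu)})\|\ge1$. The bounded tuple
$\bigoplus T^{(\nu)}$ has its spectrum in $r'\DP$, so this contradicts the
continuity of Taylor's calculus. Apply this bound to each $G_m$, and use Cauchy's
estimate $\sup_{r'\DP}\|G_m\|\le(r'/r)^m\sup_{r\DP}\|G\|$.
\end{proof}

\begin{thm}\label{thm:strict}
Let $\bP$ be any matrix polynomial with $\DP\ne\emptyset$. A rational matrix
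function $F$ is strictly realizable if and only if, for some $\rho\in(0,1)$, it is
regular on $\mathcal D_{\rho\bP}$ and $\|F\|_{\mathcal A,\rho\bP}<1$.
\end{thm}

\begin{proof}
If \eqref{eq:fin} holds with $\|S\|\le\rho<1$, then $S/\rho$ realizes $F/\rho$ with
respect to $\rho\bP$. This proves necessity.

Conversely, put $\Omega=\rho^{-1}\cB$. Apply \eqref{eq:inf} to $\rho\bP$ and a
suitable multiple of $F$, and replace $\bP(z)$ by $\bZ$ in the resulting formula.
We obtain an analytic function $G$ on $\Omega$ with
$$\|G\|_{\mathcal A,\rho\bZ}<1,\qquad F=G\circ\bP\ \text{ on }\
\mathcal D_{\rho\bP}=\bP^{-1}(\Omega).$$

Let $V'$ be the Zariski closure of the set of points $(\bP(z),F(z))$. It is
irreducible, and this set contains a Zariski open dense subset $V'_0$ of $V'$. The
projection $V'_0\to V$ is dominant and has at most one point over each point of
the nonempty open set $V\cap\Omega$. It is therefore birational. So
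$F=R\circ\bP$ for a rational matrix function $R$ on $V$. Since $R=G$ on a dense
subset of $V\cap\Omega$, (c) shows that $R$ is regular on $V\cap\Omega$.

Consider the ideal of polynomials $b$ on $\CC^N$ such that
$(b\circ\bP)F=E\circ\bP$ for some matrix polynomial $E$. It has no zeros in
$V\cap\Omega$, and it contains $v_1,\dots,v_s$, so it has no zeros in $\Omega$. Let
$b_j$ be finitely many generators, with corresponding $E_j$. By (a),
$\sum\varphi_jb_j=1$ for some $\varphi_j\in\mathcal O(\Omega)$. The function
$G-\sum\varphi_jE_j=\sum\varphi_j(b_jG-E_j)$ vanishes on $V\cap\Omega$. By (b), there
are analytic matrix functions $\Psi_l$ on $\Omega$ with
$$G=\frac{\sum_j\varphi_jE_j+\sum_lv_l\Psi_l}{\sum_j\varphi_jb_j}.$$
Replace $\varphi_j$ and $\Psi_l$ by their Taylor polynomials of degree $\nu$, and
call the result $G^{(\nu)}$. For large $\nu$ this is a rational function with
$G^{(\nu)}\circ\bP=F$, and $G^{(\nu)}\to G$ locally uniformly on $\Omega$.

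Fix $\rho<\tau<1$. By Lemma \ref{lem:cont}, there are $\nu$ and $\mu<1$ such that
$G^{(\nu)}$ is regular on $\tau^{-1}\overline{\cB}$ and
$\|G^{(\nu)}\|_{\mathcal A,\tau\bZ}<\mu$. By \cite[Theorem 3.4]{GKVW}, some
contractive matrix $S$ realizes $G^{(\nu)}/\mu$ with respect to $\tau\bZ$. Then the
strict contraction
$(\sqrt\tau I\oplus\sqrt\mu I)\,S\,(\sqrt\tau I\oplus\sqrt\mu I)$ realizes
$G^{(\nu)}$ with respect to $\bZ$, and hence $F$ with respect to $\bP$.
\end{proof}

\begin{rem}\rm
For injective linear $\bP$ we have
$\|F\|_{\mathcal A,\rho\bP}=\|F(\cdot/\rho)\|_{\mathcal A,\bP}$. By Lemma
\ref{lem:cont}, the condition in Theorem \ref{thm:strict} then says exactly that
$F$ is regular on $\overline{\DP}$ and $\|F\|_{\mathcal A,\bP}<1$, as in
\cite{GKVW}. In general $\DP$ may even be unbounded.
\end{rem}

Next we show that the inequality $\|F\|_{\mathcal A,\bP}<1$ alone does not suffice.

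\begin{thm}\label{thm:ballsing}
The function $F=(1-z_1)^3/(1-z_1-z_2^2/4)$ has finite Agler norm on $\BB^d$,
$d\ge2$, but no nonzero constant multiple of $F$ is realizable.
\end{thm}

\begin{proof}
We may assume that $d=2$. On the ball $|z_2|^2\le2|1-z_1|$, so the denominator $p$
satisfies $|p|\ge|1-z_1|/2$. Hence the derivatives of $F$ of order at most two are
bounded, and the homogeneous parts of $F$ satisfy $\sup_{\BB^2}|F_m|=O(m^{-2})$. For
a commuting row contraction $T$ we have
$\sum_{\alpha_1+\alpha_2=m}\frac{m!}{\alpha!}T^\alpha T^{*\alpha}\le I$. Therefore
$$\|F_m(T)\|\le\|F_m\|_{H^2_2}=\sqrt{m+1}\,\|F_m\|_{L^2(\partial\BB^2)}=O(m^{-3/2}),$$
and the Agler norm of $F$ is finite. A realization of a nonzero multiple of $F$
would make $p$ a divisor of $\Delta$. But $p$ is irreducible of degree two and
vanishes at $(1,0)$, contrary to Lemma \ref{lem:KPS}.
\end{proof}

\begin{thm}\label{thm:four}
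For $d\ge4$ there is a scalar rational function, regular on $\DD^d$ and of Agler
norm less than one, that is not realizable.
\end{thm}

\begin{proof}
By the restriction property we may take $d=4$. We identify $\DD^4$ with $\Pi^4$,
where $\Pi$ is the right half-plane, through the coordinates $(1-x_j)/(1+x_j)$. The
Agler norm is then a supremum over commuting bounded operators $X_j$ whose real
parts are positive and invertible.

Let $\kappa=(1,1,-1,-1)$. Call a function of $x$ \emph{invariant} if it is unchanged
by $x\mapsto x+i\tau\kappa$ for all real $\tau$. Let $\mathcal C$ be the class of
functions $F$ on $\Pi^4$ such that
\begin{equation}\label{eq:half}
1-F(x)\overline{F(y)}=K_0(x,y)+\sum_{j=1}^4(x_j+\bar y_j)K_j(x,y)
\end{equation}
with positive semidefinite kernels $K_j$ that are analytic in $(x,\bar y)$ and
invariant in $x$ for each fixed $y$. In any such decomposition, invariant or not,
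\begin{equation}\label{eq:bounds}
K_0(x,x)\le1,\qquad K_j(x,x)\le1/(2\re x_j),\quad j\ge1.
\end{equation}
By Montel's theorem, $\mathcal C$ is closed under pointwise limits of sequences.

\smallskip
{\bf Claim 1.} Every invariant realizable function belongs to $\mathcal C$.

By \eqref{eq:dec}, identity \eqref{eq:half} holds with $K_j(x,y)=H_j(y)^*H_j(x)$,
where the $H_j$ are finite columns of rational functions regular on $\Pi^4$. By
\eqref{eq:bounds}, the rational function $\tau\mapsto H_j(x+i\tau\kappa)$ is bounded
on $\RR$, so it has a limit as $\tau\to\infty$. This limit is invariant, and it is
analytic in $x$ by Montel's theorem. Since $F$ is invariant, the limits again
satisfy \eqref{eq:half}. This proves Claim 1.
\smallskip

It now suffices to find a function outside $\mathcal C$ that is a pointwise limit
of invariant rational functions of Agler norm less than one. We build it from the
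Clauser--Horne--Shimony--Holt bilinear form. Put
$$p(z)=1-\frac{z_1z_3+z_1z_4+z_2z_3-z_2z_4}{2\sqrt2},\qquad
\varphi(z)=\frac{z_1z_2z_3z_4\,p(1/z)}{p(z)},\qquad\theta(x)=\varphi(e^{-x}),$$
where $e^{-x}=(e^{-x_1},\dots,e^{-x_4})$.

\smallskip
{\bf Claim 2.} $\theta$ is such a limit.

Let $J=2^{-1/2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and
$E=J\diag[z_1,z_2]\,J\diag[z_3,z_4]\,J$. A computation gives $p=1-E_{11}$ and
$\varphi=E_{22}+E_{21}(1-E_{11})^{-1}E_{12}$. Evaluated at commuting strict
contractions, $E$ is a strict contraction. It maps $(v',v)$ to $(v',\varphi v)$
when $v'=(1-E_{11})^{-1}E_{12}v$. So $\varphi$ is a Schur--Agler function on $\DD^4$.

For $r<1$ the Taylor series of $r\varphi(rz)$ has absolutely summable coefficients.
Each of its monomials is a product of the four monomials $z_jz_l$ with
$j\in\{1,2\}$, $l\in\{3,4\}$. Hence $\theta$ is a locally uniform limit of
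polynomials in the four functions $e^{-(x_j+x_l)}$, each polynomial having Agler
norm less than one.

Multiply such a polynomial by $\prod_{j,l}(1+\delta(x_j+x_l))^{-1}$, which has Agler
norm at most one and tends to $1$ as $\delta\downarrow0$. The result is a linear
combination of products of functions $e^{-m\lambda}/(1+\delta\lambda)$, with
$\lambda=x_j+x_l$ and $m\ge0$. These are continuous on
$\overline\Pi\cup\{\infty\}$, so they are uniform limits of polynomials in
$(1-\lambda)/(1+\lambda)$. Since $X_j+X_l$ has positive real part, von Neumann's
inequality shows that the convergence holds in the Agler norm. This proves Claim 2.

\smallskip
{\bf Claim 3.} $\theta\notin\mathcal C$.

Suppose that \eqref{eq:half} holds for $F=\theta$ with invariant kernels. Since
$\theta$ is not constant, the kernel $1-\theta(x)\overline{\theta(y)}$ has a negative
$2\times2$ principal minor. Hence $K_j(y,y)>0$ for some $j\ge1$ and some $y$. Put
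$$h=K_j(\cdot,y)/K_j(y,y)^{1/2},\qquad q(x)=p(e^{-x})h(x).$$
The function $q$ is invariant and nonzero, and $K_j-h\bar h$ is a positive
semidefinite kernel. In particular,
\begin{equation}\label{eq:q}
|q(x)|^2\le|p(e^{-x})|^2/(2\re x_j).
\end{equation}
So $q$ is bounded on tubes with compact base in $(0,\infty)^4$. By
\cite[Theorem 7.4.2]{Ho}, it is a Laplace transform: there is a distribution $u(a)$
on $\RR^4$ such that $e^{-a\cdot\xi}u$ is tempered, with Fourier transform
$t\mapsto q(\xi+it)$, for every $\xi\in(0,\infty)^4$.

We first locate the support of $u$. Fix such a $\xi$ and $t\in\RR^4$, let
$L=\sum\xi_l$, and restrict all functions to $x=it+\lambda\xi$, $\lambda\in\Pi$.
There $\theta$ is an inner function of $\lambda$, and by \eqref{eq:half} the kernel
$(1-\theta(\lambda)\overline{\theta(\lambda')})/(\lambda+\bar\lambda')$ dominates
$\xi_jh(\lambda)\overline{h(\lambda')}$. Hence
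$h\in H^2(\Pi)\ominus\theta H^2(\Pi)$. On the imaginary axis, $\theta$ is a
unimodular constant times $e^{-L\lambda}\bar p/p$. So $e^{L\lambda}q$ is a constant
times $\bar p\,\bar\theta h$, which is orthogonal to $H^2(\Pi)$. Since also
$q\in H^2(\Pi)$, the Paley--Wiener theorem gives
\begin{equation}\label{eq:PW}
q(it+\lambda\xi)=\int_0^Le^{-s\lambda}g(s)\,ds\quad\text{for some }g\in L^2(0,L).
\end{equation}
Thus the bounded function $t\mapsto q(\xi+it)$ has spectrum in $[0,L]$ along every
line $t+\RR\xi$. It follows that $0\le a\cdot\xi\le\sum\xi_l$ on the support of $u$.
Invariance of $q$ gives $(a\cdot\kappa)u=0$. As $\xi$ is arbitrary,
$$\operatorname{supp}u\subseteq O:=\{a\in[0,1]^4\colon a_1+a_2=a_3+a_4\},$$
and $q$ is entire.

The polynomial $p$ vanishes at $\zeta=(e^{-i\pi/4},e^{i\pi/4},1,i)$ and at
$\bar\zeta$. If $e^{-x}$ is one of these two points, then \eqref{eq:q} gives
$|q(x+\varepsilon(1,1,1,1))|^2=O(\varepsilon)$, so $q(x)=0$. Thus $q$ vanishes on two
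cosets of $(2\pi i\mathbb Z)^4$, and Poisson summation gives
\begin{equation}\label{eq:Poisson}
\sum_{m\in\mathbb Z^4}\zeta^m\,u(\cdot+m)=0,\qquad
\sum_{m\in\mathbb Z^4}\bar\zeta^m\,u(\cdot+m)=0.
\end{equation}
Let $a\in O\setminus\mathbb Z^4$. At least two coordinates of $a$ are not integers.
If $a+m\in O$ with $0\ne m\in\mathbb Z^4$, then $m$ vanishes in those coordinates
and $m\cdot\kappa=0$. So exactly two coordinates $a_l$ are integers, and
$m_l=1-2a_l$ for both. In particular there is at most one such $m$, and
$\zeta^{m}$ or its conjugate is one of
$$\zeta_1/\zeta_2=\zeta_3/\zeta_4=-i,\quad\zeta_1\zeta_3=e^{-i\pi/4},\quad
\zeta_1\zeta_4=\zeta_2\zeta_3=e^{i\pi/4},\quad\zeta_2\zeta_4=e^{3i\pi/4}.$$
None of these is real. Near $a$, the equations \eqref{eq:Poisson} therefore read
either $u=0$ or $u+\zeta^mu(\cdot+m)=u+\bar\zeta^mu(\cdot+m)=0$, and in both cases
$u=0$ near $a$.

So $u$ has finite support. The left side of \eqref{eq:PW} is then the Laplace
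transform of a finitely supported distribution on $\RR$, which forces $g=0$. Hence
$q=0$. This contradiction proves Claim 3 and the theorem.
\end{proof}

\begin{rem}\rm
For polydisks, one case is left undecided here: whether a rational function on
$\DD^3$ with Agler norm less than one and with singularities on the boundary must
be realizable.
\end{rem}

\section{Strictly Contractive Determinantal Representations}\label{sec:Det}

We keep the notation $\bZ$, $\cB$, $V$, $v_l$ of Section \ref{sec:Less}.

\begin{thm}\label{thm:det}
Let $\bP$ be any matrix polynomial with $\DP\ne\emptyset$. For a polynomial $p$ the
following are equivalent:
\begin{itemize}
\item[(i)] $p$ is a nonzero constant times $\det(I-K\bP(z)_n)$, for some
$n\in\mathbb Z_+^k$ and some matrix $K$ with $\|K\|<1$.
\item[(ii)] $p=p_0\circ\bP$ for a polynomial $p_0$ on $\CC^N$ that has a continuous
logarithm on $V\cap\overline{\cB}$.
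\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $\det(I-K\bZ_n)$ has no zeros on the convex set
$\overline{\cB}$.

(ii)$\Rightarrow$(i). The logarithm extends to an analytic logarithm of $p_0$ on a
neighborhood of $V\cap\overline{\cB}$. This neighborhood contains $V\cap r\cB$ for
some $r>1$. By (b), there are $\Lambda,\psi_l\in\mathcal O(r\cB)$ with
$e^\Lambda=p_0+\sum v_l\psi_l$. Fix $1<r'<r$. Replacing the $\psi_l$ by Taylor
polynomials of high degree, we get a polynomial $p_1$ with no zeros on
$r'\overline{\cB}$ and with $p_1\circ\bP=p$. It suffices to write
$p_2(\bZ)=p_1(r'\bZ)$ as a constant times $\det(I-K\bZ_n)$ with $\|K\|\le1$, for then
$K/r'$ works for $p$.

The norm $\|G\|_1=\sum_m\|G_m\|_{\mathcal A,\bZ}$ is submultiplicative, and
$\|\log p_2\|_1<\infty$ by Lemma \ref{lem:cont}. Choose $\nu\ge2$ with
$\|p_2^{1/\nu}-1\|_1<1/4$. Then choose a Taylor polynomial $a$ of $p_2^{1/\nu}-1$ such
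that $b=p_2-(1+a)^\nu$ satisfies $\|b\|_1<4^{-\nu}$. Let $E$ be the $\nu\times\nu$
matrix polynomial with $-a$ on the diagonal, $1/4$ on the superdiagonal,
$-4^{\nu-1}b$ in the lower left corner, and zeros elsewhere. Then
$$\det(I-E)=(1+a)^\nu+b=p_2,\qquad\|E\|_1<3/4.$$
Thus $E$ is a finite convex combination of homogeneous matrix polynomials of Agler
norm less than one.

Each of them is realizable by \cite[Theorem 3.4]{GKVW}. Comparing homogeneous parts,
we see that the one of degree $m\ge1$ equals $C'\bZ_{n'}(A'\bZ_{n'})^{m-1}B'$ with
contractions $A',B',C'$. It is therefore also realized by the contraction
$$(y_1,\dots,y_m,v)\mapsto(B'v,A'y_1,\dots,A'y_{m-1},C'y_m),$$
whose state matrix is strictly block triangular. Form the direct sum of these
colligations, together with the constant term, and compress the input and output
spaces by the isometry given by the square roots of the convex weights. We obtain a
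contraction $S=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ that
realizes $E$, with $\det(I-A\bZ_n)\equiv1$ and $\|D\|=\|E(0)\|<1$.

Put $K=A+B(I-D)^{-1}C$. With $v=(I-D)^{-1}Cy$, the matrix $S$ maps $(y,v)$ to
$(Ky,v)$, so $\|K\|\le1$. Taking the two Schur complements gives
$$p_2=\det(I-A\bZ_n)\det(I-E)
=\det\begin{bmatrix}I-A\bZ_n&-B\\-C\bZ_n&I-D\end{bmatrix}
=\det(I-D)\det(I-K\bZ_n),$$
as required.
\end{proof}

\begin{cor}
Let $\bP$ be linear and injective; for example, let $\DP$ be a product of Cartan
domains. Every strongly stable polynomial $p$ with $p(0)=1$ equals
$\det(I-K\bP(z)_n)$ for some $n$ and some strict contraction $K$.
\end{cor}

\begin{proof}
Let $p_0$ be the composition of $p$ with a linear left inverse of $\bP$. It has no
zeros on the convex set $V\cap\overline{\cB}=\bP(\overline{\DP})$, so Theorem
\ref{thm:det} applies. Evaluation at $0$ shows that the constant is $1$.
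\end{proof}

\begin{rem}\rm
For nonlinear $\bP$, strong stability is not enough, even if $\|K\|=1$ is allowed.
For $\bP=\diag[z_1,z_2,4z_1z_2-2]$ the polynomial $z_1$ is strongly stable, but it
has no continuous logarithm along the loop $2^{-1/2}(e^{it},e^{-it})$ in $\DP$. A
determinant $\det(I-K\bP(z)_n)$ with $\|K\|\le1$ always has one.
\end{rem}

\end{document}
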